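\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Sp{\mathrm{Sp}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Mod{\mathrm{Mod}}
\def\T{\mathcal{I}}
\def\LL{\mathcal{L}}
\def\HH{\mathrm{H}}

\title{Polynomial distortion of Lagrangian stabilizers in the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Torelli group and the handlebody group are both exponentially distorted in the
mapping class group $\Mod_g$. We prove that for $g\geq 29$ the infinite-index
subgroup they generate, the stabilizer of a Lagrangian in $\HH_1(\Sigma_g;\Z)$, is
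only polynomially distorted. In contrast, every finitely generated subgroup that
contains the Torelli group and fixes a nonzero homology class is at least
exponentially distorted. This settles a case left open by Broaddus, Farb and
Putman. The upper bound combines symplectic reduction with a sieve that puts an
arbitrary word in general position.
\end{abstract}

\section{Introduction}

Every integral homology $3$-sphere can be obtained by cutting $S^3$ along a
Heegaard surface $\Sigma_g$ and regluing by an element of the {\em Torelli group}
$\T_g$, the kernel of the action of the mapping class group $\Mod_g$ on
$H=\HH_1(\Sigma_g;\Z)$. Suppose that the gluing map is a product of $n$ standard
Dehn twists. The partial products need not give homology spheres. How many steps
are needed if we use only standard moves that preserve the homology of the manifold?

There are two obvious kinds of moves. One can use a fixed finite set of generators
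of $\T_g$, and one can use a fixed finite set of generators of the {\em handlebody
group}, the group of mapping classes that extend over one side of $\Sigma_g$. With
the first kind alone, exponentially many moves may be needed \cite{BFP}. We show
that in large genus polynomially many suffice when both kinds are allowed.

\paragraph{Distortion in mapping class groups.}
Write $\Vert\cdot\Vert_\Gamma$ for word length in a finitely generated group
$\Gamma$. The {\em distortion} of a finitely generated subgroup $K<\Gamma$ is the
growth type of the function
$$n\longmapsto\max\{\Vert f\Vert_K : f\in K,\ \Vert f\Vert_\Gamma\leq n\}.$$
Broaddus, Farb and Putman \cite{BFP} used the Johnson homomorphism to show that
$\T_g$ is at least exponentially distorted in $\Mod_g$ for $g\geq 3$. They proved
the same for several larger groups, including, for $g\geq4$, the group fixing a
Lagrangian of $H$ pointwise. Cohen \cite{Cohen} supplied the matching upper bound
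for $\T_g$ when $g\geq 5$, and Kuno and Omori \cite{KO} treated surfaces with more
boundary components. Hamenst\"adt and Hensel \cite{HH} proved that the handlebody
group is exponentially distorted as well. These results might suggest that
exponential distortion is unavoidable for infinite-index subgroups containing $\T_g$.

\paragraph{Statement of results.}
A {\em Lagrangian} is an isotropic direct summand of $H$ of rank $g$. Let $L_0$ be
the Lagrangian of classes that die in a fixed handlebody, and let
$$\LL_g=\{f\in\Mod_g : fL_0=L_0\}.$$
This group has infinite index in $\Mod_g$. It is generated by $\T_g$ and the
handlebody group; see \cite{Sakasai}. Our main result is the following.

\begin{theorem}[Distortion of the Lagrangian stabilizer]
\label{thm:main}
For each $g\geq 29$ there is a constant $C$ such that the distortion of $\LL_g$ in
$\Mod_g$ is at least $n^2$ and at most $n^C$.
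\end{theorem}

To our knowledge, this is the first subexponential upper bound for an
infinite-index subgroup containing $\T_g$. The lower bound is the easy half, and it
holds for every finitely generated subgroup of this kind
(Proposition~\ref{prop:quadratic}).

It is essential that $L_0$ be preserved only as a set. One fixed vector already
forces exponential distortion.

\begin{theorem}[Distortion of subgroups with a fixed class]
\label{thm:exp}
Let $g\geq 3$. Let $K<\Mod_g$ be a finitely generated subgroup that contains a term
of the lower central series of $\T_g$ and fixes a nonzero element of $H$. Then $K$
is at least exponentially distorted in $\Mod_g$.
\end{theorem}

In particular, the preimage in $\Mod_g$ of $\Sp(2h,\Z)<\Sp(2g,\Z)$ is at least
exponentially distorted for every $h<g$. This was proved in \cite{BFP} for
$h\leq g-2$, and the case $h=g-1$ was posed there as a question.

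\paragraph{The main idea.}
Read a word in the generators of $\Mod_g$ one letter at a time, and follow the image
of $L_0$. If the word has length $n$, the image may acquire exponentially large
coordinates. It is enough to rewrite the word so that both its length and these
coordinates are polynomial in $n$.

Suppose first that $w$ is supported on a subsurface $S$ whose homology meets $L_0$
trivially. Whatever $w$ does to $L_0$ can then be undone, up to a small error, by a
mapping class $c$ supported outside $S$. If $r\in\T_g$ is supported on $S$, then
$$w^{-1}rw=(cw)^{-1}r(cw),$$
and on the right we can interleave the letters of $c$ and $w$ so that the Lagrangian
stays small. This handles Torelli elements supported on $S$. Compensating by
commuting elements is a familiar device in right-angled Artin groups, as in the
study of the kernels of \cite{BB}.

The difficulty is that such an $S$ has genus at most $g/2$. We use a sieve to put an
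arbitrary word in general position. This lets us split off nearly half of the
surface, leaving a subsurface whose homology meets the Lagrangian in rank $3$ or $4$.
A second application of the sieve removes this intersection. The use of a generic
conjugate of a generating set is inspired by \cite{CEP}, and the use of expansion in
a sieve follows \cite{BGS}.

\paragraph{Some questions.}
We do not determine the exponent in Theorem~\ref{thm:main}. We have also not tried
to optimize the genus, although some restriction is necessary
(Remark~\ref{rem:genus3}).

\begin{question}
Is the distortion of $\LL_g$ exactly quadratic for large $g$? For which other direct
summands of $H$ is the stabilizer polynomially distorted?
\end{question}

\section{Methods for bounding distortion from above}

\subsection{Subsurfaces and arithmetic groups}

Let $a_1,b_1,\ldots,a_g,b_g$ be the standard symplectic basis of $H$, with $L_0$
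spanned by the $a_i$. We generate $\Mod_g$ by the twists about Lickorish's curves
$\alpha_i,\beta_i,\gamma_i$, whose classes are $a_i$, $b_i$ and $a_i-a_{i+1}$; see
\cite{FM}.

Let $J\subset\{1,\ldots,g\}$ be an interval. Let $H_J$ be the span of the $a_i$ and
$b_i$ with $i\in J$, and let $p_J:H\to H_J$ be the orthogonal projection. Let
$\Mod_J$ be generated by the twists about $\alpha_i,\beta_i$ for $i\in J$ and about
$\gamma_i$ for $i,i+1\in J$. Lengths in $\Mod_J$ are measured in these generators.
The group $\Mod_J$ maps onto $\Sp(H_J)$, with kernel $\T_J$. Disjoint intervals give
commuting groups.

If $|J|<g$, then $\Mod_J$ is the mapping class group of a subsurface of genus $|J|$
with one boundary component. We write $\Mod_J^\perp$ for the mapping class group of
the complementary subsurface. It commutes with $\Mod_J$ and maps onto
$\Sp(H_J^\perp)$. If the complement of $J$ is an interval $I$, then
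$\Mod_J^\perp=\Mod_I$.

We will use two known results. The {\em size} $|\gamma|$ of an integer matrix or
vector is the largest absolute value of an entry.

\begin{theorem}[Lubotzky--Mozes--Raghunathan \cite{LMR}]
\label{thm:lmr}
In $\SL(k,\Z)$ for $k\geq3$, and in $\Sp(2k,\Z)$ for $k\geq 2$, every element
$\gamma$ has word length $O(\log 2|\gamma|)$.
\end{theorem}

Thus for $|J|\geq2$, each $\gamma\in\Sp(H_J)$ has a lift to $\Mod_J$ of length
$O(\log 2|\gamma|)$. We always use such lifts, and likewise in $\Mod_J^\perp$.

\begin{theorem}[Cohen \cite{Cohen}]
\label{thm:cohen}
Let $|J|\geq5$. Every element of $\T_J$ of length $\ell$ in $\Mod_J$ is a product of
$O(\ell^2)$ elements $w^{-1}rw$, where $r$ lies in a fixed finite subset of $\T_J$
and $w\in\Mod_J$ has length $O(\ell)$. In particular, its length in $\T_J$ is at most
$e^{O(\ell)}$.
\end{theorem}

Cohen proves that $\Sp(H_J)$ has quadratic Dehn function. The simultaneous linear
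bound on conjugators follows from Papasoglu's theorem \cite{Papasoglu,GR}, as
explained in \cite[Remark 3.1]{BFP}. The group $\T_J$ is finitely generated by
Johnson's theorem \cite{Johnson}.

We need a version of Theorem~\ref{thm:lmr} for two subgroups of a parabolic. Write
$T_v(y)=y+\langle v,y\rangle v$. When $\langle v,z\rangle=0$, put
$e(v,z)=T_{v+z}T_v^{-1}T_z^{-1}$, so that
$$e(v,z)(y)=y+\langle v,y\rangle z+\langle z,y\rangle v.$$
This is symmetric in $v$ and $z$, and biadditive on any isotropic subgroup.

Let $A\subset H_J$ be spanned by the first $k$ of the $a_i$ with $i\in J$. Let $E$ be
the span of the last $|J|-k$ handles, so that the orthogonal complement of $A$ in
$H_J$ is $A\oplus E$. Let $U<\Sp(H_J)$ be the group acting trivially on $A$ and on
$(A\oplus E)/A$, and set
$$Q=\GL(A)\ltimes U,\qquad Q'=\Sp(E)\ltimes U.$$

\begin{lemma}
\label{lem:parabolic}
If $k\geq3$, then each $\gamma\in Q$ has length $O(\log2|\gamma|)$ in $Q$. If
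$|J|\geq k+2$, the same holds for $Q'$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:lmr} we may assume that $\gamma\in U$. Then $\gamma$ is a
product of boundedly many $T_{a_i}$ and boundedly many powers $e(a_i,z)^N$. Here
$a_i\in A$, the vector $z$ is in the standard basis of $A\oplus E$, and $|N|$ is
polynomially bounded in $|\gamma|$. We show that these powers have logarithmic length.

In $Q$, choose a basis vector $a_l\in A$ other than $a_i$ and $z$. Conjugating
$e(a_l,z)$ by the elementary matrix $a_l\mapsto a_l+Na_i$ of $\SL(A)$ gives
$e(a_l,z)e(a_i,z)^N$, and Theorem~\ref{thm:lmr} applies to the conjugator.

In $Q'$, suppose first that $z\in E$. Choose a basis vector $z'$ in another handle of
$E$, with dual basis vector $z''$. One of $e(z,z'')^{\pm N}\in\Sp(E)$ sends $z'$ to
$z'+Nz$, and so conjugates $e(a_i,z')$ to $e(a_i,z')e(a_i,z)^N$. If instead $z=a_j$,
take any dual pair of basis vectors $z',z''$ of $E$. One of $e(a_i,z'')^{\pm N}$
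conjugates $e(a_j,z')$ to $e(a_j,z')e(a_i,a_j)^N$, and the first case applies to the
conjugator.
\end{proof}

\subsection{Making Lagrangians small}

From now on $g$ is fixed and $n\geq 2$ is a parameter.

\begin{definition}
An integer, vector or matrix is {\em small} if it has size at most $n^C$. A subgroup
of $H$ is small if it has a small basis. A mapping class is {\em short} if its length
is at most $n^C$.
\end{definition}

In each statement below, the constants in the conclusion depend only on $g$ and on
the constants in the hypotheses. Small symplectic matrices have lifts of length
$O(\log n)$, and words of length $O(\log n)$ have small matrices.

We freely use the following standard consequences of the Euclidean algorithm in fixed
rank. Intersections, projections, orthogonal complements and saturations of small
subgroups are small. A subgroup is small if and only if its saturation is small and
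contains it with small index. A small linear system that is solvable over $\Z$ has a
small solution. Any $k\leq|J|$ vectors of $H_J$ can be moved into any given $k$
handles by an element of $\Sp(H_J)$, and any isotropic summand of rank $k$ can be
moved to $A$. In both cases the size of the matrix is polynomial in the size of the data.

\begin{lemma}
\label{lem:gram}
Let $E=\Z^{2r}$ with its standard symplectic form, where $r\leq g$. Suppose that
$v_1,\ldots,v_{2r}\in E$ are linearly independent and that all
$\langle v_i,v_j\rangle$ are small. Then there is an $h\in\Sp(E)$ for which all $hv_i$
are small.
\end{lemma}

\begin{proof}
We use induction on $r$. Write $E=\Z a\oplus\Z b\oplus E_1$, where $a,b$ span the
first handle. Reorder the vectors so that $\beta=\langle v_1,v_2\rangle\neq0$, and move
$v_1$ to $da$ for some integer $d$. Since $d$ divides $\beta$, both $v_1$ and
$\langle a,v_2\rangle=\beta/d$ are small. For $j\geq3$ the vectors
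$$v_j'=\beta v_j+\langle v_2,v_j\rangle v_1-\langle v_1,v_j\rangle v_2$$
are orthogonal to $v_1$ and $v_2$, so they lie in $\Z a\oplus E_1$. Their
$E_1$-components have the same pairings as they do, and these pairings form a small
nonsingular matrix. By induction we may assume that these components are small.

The maps $e(a,z)$ with $z\in E_1$ fix $v_1$ and the $E_1$-components of the $v_j'$.
They add $(\beta/d)z$ to the $E_1$-component of $v_2$, so we can make that component
small. A power of $T_a$ then makes $v_2$ small. Now $\langle v_2,v_j'\rangle=0$ bounds
the $a$-coordinate of $v_j'$. Thus the $v_j'$ are small, and so are the $v_j$.
\end{proof}

\begin{lemma}[Normalizing from one side]
\label{lem:normalize}
Let $L$ be a Lagrangian such that $p_J(L)$ is small. Then there is an
$h\in\Sp(H_J^\perp)$ such that $hL$ is small, with a bound depending only on the bound
for $p_J(L)$. The size of $h$ is polynomially bounded in $n$ and the size of a basis of
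$L$.
\end{lemma}

\begin{proof}
After applying an element of $\Sp(H_J^\perp)$, we may assume that
$L\cap H_J^\perp$ is spanned by some of the $a_i$. Let $E$ be the span of the other
handles of $H_J^\perp$. Then $L=(L\cap H_J^\perp)\oplus L'$, where $L'$ is a Lagrangian
of $H_J\oplus E$ with $L'\cap E=0$. Hence $L'$ projects isomorphically onto $p_J(L)$,
and its projection to $E$ has finite index.

Lift a small basis $\{x_i\}$ of $p_J(L)$ to a basis $\{x_i+y_i\}$ of $L'$, with
$y_i\in E$. The numbers $\langle y_i,y_j\rangle=-\langle x_i,x_j\rangle$ are small.
By Lemma~\ref{lem:gram}, an element of $\Sp(E)$ makes a maximal independent subset of
the $y_i$ small. The other $y_i$ are determined by their pairings with this subset, so
they become small too. The bound on $h$ follows from Cramer's rule.
\end{proof}

\subsection{Tame words}

\begin{definition}
Let $X$ be a small subgroup of $H$ or a small tuple of vectors. A word
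$s_r\cdots s_1$ in the generators is {\em $X$-tame} if $r$ is small and every
$s_i\cdots s_1X$ is small. A mapping class is $X$-tame if some $X$-tame word
represents it.
\end{definition}

A word of length $O(\log n)$ is $X$-tame for every small $X$. If $f$ is $X$-tame, then
$f^{-1}$ is $fX$-tame. If $r$ is small and each $f_i$ is $f_{i-1}\cdots f_1X$-tame,
with uniform constants, then $f_r\cdots f_1$ is $X$-tame.

\begin{lemma}[Compensation]
\label{lem:compensate}
Let $L$ be a small Lagrangian, and let $|J|\leq g-2$. Let $s_r\cdots s_1$ be an
$(L\cap H_J)$-tame word in $\Mod_J$. Then there are words $c_i\in\Mod_J^\perp$ of
length $O(\log n)$ such that $c_rs_r\cdots c_1s_1$ is $L$-tame.
\end{lemma}

\begin{proof}
Put $w_i=s_i\cdots s_1$. For every $c\in\Mod_J^\perp$ we have
$p_J(cw_iL)=w_ip_J(L)$. The saturation of this group is the orthogonal complement of
$w_i(L\cap H_J)$ in $H_J$, and its index in its saturation does not depend on $i$. It is
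therefore small, uniformly in $i$ and $c$.

Now choose the $c_i$ in turn, by applying Lemma~\ref{lem:normalize} to the Lagrangian
$s_ic_{i-1}s_{i-1}\cdots c_1s_1L$. The bound on the normalized Lagrangian is the same at
every step. So each Lagrangian to which the lemma is applied is small, uniformly in $i$,
and each $c_i$ can be taken to be the lift of a small matrix.
\end{proof}

\begin{proposition}[Transverse subsurfaces]
\label{prop:transverse}
Let $L$ be a small Lagrangian. If $|J|\geq5$ and $L\cap H_J=0$, then every short
element of $\T_J$ is $L$-tame.
\end{proposition}

Here and below, a short element of $\T_J$ means one that is short in $\Mod_J$.

\begin{proof}
The hypothesis forces $|J|\leq g/2$. By Theorem~\ref{thm:cohen} it suffices to treat
$w^{-1}rw$, where $w\in\Mod_J$ is short and $r\in\T_J$ has bounded length. Since
$L\cap H_J=0$, Lemma~\ref{lem:compensate} gives a $c\in\Mod_J^\perp$ such that $cw$ is
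$L$-tame. We have $w^{-1}rw=(cw)^{-1}r(cw)$, and $r$ fixes $cwL$.
\end{proof}

The next lemma replaces general mapping classes by Torelli elements with the same
support.

\begin{lemma}
\label{lem:correct}
Let $|J|\geq2$, and let $f\in\Mod_J$ be short. Suppose that $X$ and $fX$ are small,
where $X$ is one of the following:
\begin{enumerate}
\item a Lagrangian of $H$ such that the rank $k$ of $X\cap H_J$ is $0$ or at least $3$;
\item a tuple of $k\leq|J|-2$ independent, pairwise orthogonal vectors in $H_J$.
\end{enumerate}
Then $f=wt$, where $w$ is an $X$-tame word in $\Mod_J$ and $t\in\T_J$ is short.
\end{lemma}

\begin{proof}
We must find an $X$-tame word in $\Mod_J$ with the same matrix as $f$. In doing so we
may multiply $f$ on either side by lifts of small matrices, changing $X$ accordingly.

In case 1 we may thus assume that $X\cap H_J=fX\cap H_J=A$. Let $x+y\in X$ be small,
with $x\in H_J$ and $y\in H_J^\perp$. The small group $fX$ contains $fx+y$, so it
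contains a small vector $x'+y$ with $x'\in H_J$. Then $fx\equiv x'$ modulo $A$. Such
vectors $x$ span $A\oplus E$ rationally, so $f$ acts on $(A\oplus E)/A$ by a small
matrix. We may therefore assume that the matrix of $f$ lies in $Q$, which is trivial if
$k=0$. The group $Q$ preserves $X$, since it changes each vector of $X$ by an element of
$A$.

In case 2 we may assume that $X$ and $fX$ both span finite-index subgroups of $A$. Then
$f$ acts on $A$ by a small matrix, so we may assume that the matrix of $f$ lies in $Q'$.
The group $Q'$ fixes $X$.

In either case, use Lemma~\ref{lem:parabolic} to write the matrix of $f$ as a short word
in generators of $Q$ or $Q'$. Replace each generator by a fixed lift to $\Mod_J$. The
image of $X$ returns to $X$ at bounded intervals along this word, so the word is
$X$-tame.
\end{proof}

\section{Putting words in general position}

Throughout this section $J$ is an interval with $|J|\geq5$.

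\begin{definition}
A summand $V\subset H_J$ of rank $k$ is {\em generic} if, for every interval
$I\subset J$ with $2|I|>k$, the map $p_I$ is injective on $V$ and $p_I(V)$ has small
index in its saturation.
\end{definition}

A generic summand need not be small. The goal of this section is the following.

\begin{proposition}[General position]
\label{prop:generic}
Let $V\subset H_J$ be a small summand, and let $f\in\T_J$ be short. There is a
$u\in\Mod_J$ of length $O(\log n)$ and a factorization $ufu^{-1}=h_r\cdots h_1$ with $r$
small such that:
\begin{enumerate}
\item each $h_i$ has length $O(\log n)$ in $\Mod_{[j,j+1]}$ for some
$[j,j+1]\subset J$;
\item each $h_i\cdots h_1uV$ with $0\leq i\leq r$ is generic.
\end{enumerate}
\end{proposition}

\subsection{A sieve}

We use a uniform version of Ekedahl's geometric sieve.

\begin{theorem}[{Browning--Heath-Brown \cite[Lemma 2.1]{BH}}]
\label{thm:sieve}
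Let $F_1,\ldots,F_r\in\Z[\theta_1,\ldots,\theta_N]$ have no common factor, degrees at
most $D$, and coefficients of size at most $B\geq2$. Choose $\theta$ uniformly from
$\Z^N\cap[-M,M]^N$, where $M\geq2$. The probability that some prime $p>M$ divides every
$F_i(\theta)$ is $O(\log(BM)/M)$, with a constant depending only on $N$ and $D$.
\end{theorem}

Let $G$ be the symplectic group of $H_J$, viewed as a scheme over $\Z$. By a
{\em polynomial bijection} of $G$ we mean a morphism $G\to G$ over $\Z$ with an inverse
of the same kind. It need not be a homomorphism.

\begin{lemma}
\label{lem:sieve}
Fix a finite set $\Psi$ of polynomial bijections of $G$. Let $V_0,\ldots,V_n\subset H_J$
be summands of rank $k$ with bases of size $e^{O(n)}$. If $n$ is large, there is a small
$u\in G(\Z)$ such that $\psi(u)V_t$ is generic for all $\psi\in\Psi$ and all $t$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_N$ be the standard basis vectors of $H_J$ together with the sums of two
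distinct ones, so that $N=\dim G$. Define
$$\Phi:\mathbb{A}^N\to G,\qquad \Phi(\theta)=T_{z_1}^{\theta_1}\cdots T_{z_N}^{\theta_N}.$$
The matrices $z_iz_i^{\mathsf T}$ form a $\Z$-basis of the symmetric matrices. Hence
$\Phi$ is \'etale at $0$ in every characteristic. The map
$(\theta,\theta')\mapsto\Phi(\theta)\Phi(\theta')$ is smooth whenever $\Phi$ is \'etale at
one of $\theta$ and $\theta'$. It is therefore smooth outside a set of codimension at
least $2$, in every characteristic.

Put $M=n^4$, and let
$$u=\Phi(\theta)\Phi(\theta')w.$$
Here $\theta$ and $\theta'$ are uniform in $\Z^N\cap[-M,M]^N$, and $w$ is given by
$\lceil C\log n\rceil$ steps of a lazy simple random walk on $G(\Z)$. The three choices
are independent, and $u$ is always small. The group $G(\Z)$ has property (T)
\cite{Kazhdan} and maps onto each $G(\Z/d)$, so the walk has a uniform spectral gap on
these quotients. We can thus choose $C$ so that, for every $d\leq M^2$, each value of $w$
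modulo $d$ has probability at most $2/|G(\Z/d)|$. The same then holds for $u$ and for
each $\psi(u)$.

Fix $\psi\in\Psi$, one of the summands $V=V_t$, and an interval $I\subset J$ with
$2|I|>k$. Let $\delta$ be the largest elementary divisor of the map
$p_I\psi(u):V\to H_I$, with $\delta=0$ if this map is not injective. There are $O(n)$
choices of $(\psi,t,I)$, so it suffices to prove that $1\leq\delta\leq M$ with
probability $1-O(n^{-2})$. If this inequality fails, then $\delta$ is divisible either by
an integer $d$ with $M<d\leq M^2$ or by a prime $p>M$.

Suppose that $d$ divides $\delta$, where $M<d\leq M^2$. Then
$p_I\psi(u)v\equiv0\pmod d$ for some primitive $v\in V$. Modulo $d$ and up to units there
are at most $d^k/\varphi(d)=O(d^{k-1/2})$ such vectors $v$. The group $G(\Z/d)$ is
transitive on unimodular vectors, and the proportion of unimodular vectors killed by
$p_I$ is at most $d^{-2|I|}\leq d^{-k-1}$. So $d$ divides $\delta$ with probability
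$O(d^{-3/2})$. The sum over $d>M$ is $O(n^{-2})$.

To treat large primes, fix $w$. Over any algebraically closed field, let $Z\subset G$ be
the set of $\gamma$ for which $p_I\gamma$ is not injective on $V$. Killing a given line of
$V$ is a condition of codimension at least $2|I|$, and the lines form a family of
dimension $k-1$. So $Z$ has codimension at least $2$. By the first paragraph, so does the
set of $(\theta,\theta')$ with $\psi(u)\in Z$. This holds in every characteristic, and
therefore the $k\times k$ minors of $p_I\psi(u)|_V$ have no common factor in
$\Z[\theta,\theta']$. They have bounded degrees and coefficients of size $e^{O(n)}$. By
Theorem~\ref{thm:sieve}, the probability that a prime $p>M$ divides all of them is
$O(n/M)=O(n^{-3})$.
\end{proof}

\subsection{Factoring a random transvection}

Conjugating a word by a random $u$ makes all its partial images generic, but the
conjugated letters have large support. We break each of them into pieces in a way that
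preserves the randomness.

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
For $v\in H_J$, let $v_j$ be its component in the $j$th handle. The $v_j$ are pairwise
orthogonal, and so
\begin{equation}
\label{eq:factor}
T_v=\prod_{j<l}T_{v_j+v_l}\ \prod_jT_{v_j}^{\,2-|J|}.
\end{equation}
Call the factors $\tau_1(v),\ldots,\tau_q(v)$. They commute, each is supported on at most
two handles, and each fixes $v$. It follows that for $z\in H_J$, $0\leq i\leq q$ and
$\epsilon=\pm1$, the map
\begin{equation}
\label{eq:bijection}
u\longmapsto\big(\tau_i(uz)\cdots\tau_1(uz)\big)^{\epsilon}\,u
\end{equation}
does not change $uz$. It is thus a polynomial bijection of $G$, whose inverse is obtained
by changing the sign of $\epsilon$.

For each pair of handles of $J$, fix a word $\pi\in\Mod_J$ that carries their span to the
span of the first two handles. Also fix words in $\Mod_J$ for a finite symmetric
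generating set of $\T_J$. Let $F\subset G(\Z)$ be the finite set of matrices of terminal
subwords of all these words, including the empty word. Let $\Psi$ consist of the maps
(\ref{eq:bijection}), with $z$ the class of a generating curve of $\Mod_J$, followed by
left multiplication by an element of $F$.

After replacing $n$ by a power, we may assume that $n$ is large and that
$f=s_\ell\cdots s_1$ with $\ell\leq n$. Apply Lemma~\ref{lem:sieve} to the summands
$V_t=s_t\cdots s_1V$. Lift the resulting matrix to an element $u\in\Mod_J$ of length
$O(\log n)$.

The letter $s_t$ acts on homology as some $T_z^{\epsilon}$, so $us_tu^{-1}$ acts as
$T_{uz}^{\epsilon}$. Each $\tau_i(uz)^\epsilon$ is small, and therefore has a lift
$\pi^{-1}h\pi$ with $h$ of length $O(\log n)$ in the group of the first two handles. By
(\ref{eq:factor}), the element $us_tu^{-1}$ is the product of these lifts followed by an
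element of $\T_J$ whose length in $\Mod_J$ is $O(\log n)$. By Theorem~\ref{thm:cohen},
this last element is a product of a small number of the fixed generators of $\T_J$.

Do this for every $t$. Take as the $h_i$ the elements $h$ and the individual letters of
all the fixed words. This gives the first property. Every intermediate image of $uV$ that
occurs within $us_tu^{-1}$ has the form $\psi(u)V_{t-1}$ with $\psi\in\Psi$. This gives the
second.
\end{proof}

\section{Distortion of the Lagrangian stabilizer}

Assume that $g\geq29$. Set
$$m=\lfloor(g-1)/2\rfloor,\qquad J=[m,g],\qquad k=g-2(m-1).$$
Then $k=3$ if $g$ is odd and $k=4$ if $g$ is even. In both cases
$$|J|=(g+k)/2\geq4k+1.$$
If a Lagrangian $L$ meets $H_{[1,m-1]}$ trivially, then $p_{[1,m-1]}(L)$ has full rank,
so $L\cap H_J$ has rank $k$. We first treat elements supported on $J$.

\begin{proposition}
\label{prop:half}
Let $L$ be a small Lagrangian with $L\cap H_{[1,m-1]}=0$. Then every short $f\in\T_J$ is
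$L$-tame.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:generic} to $f$ and $V=L\cap H_J$. Replacing $f$ by
$ufu^{-1}$ and $L$ by $uL$, we may assume that $f=h_r\cdots h_1$. Let $X_0$ be a small
basis of $V$, and put $X_i=h_i\cdots h_1X_0$. Each $X_i$ spans a generic summand, and
$X_r=X_0$.

Let $B_-$ and $B_+$ consist of the first and the last $2k$ indices of $J$. Let $D_-$ and
$D_+$ consist of the first and the last $k$ indices, and put
$J_0=J\setminus(D_-\cup D_+)$. Since $|J|\geq4k+1$, no interval $[j,j+1]$ meets both
$B_-$ and $B_+$.

\smallskip
{\em Step 1: making $X_i$ small.}
The projection of $X_i$ to $H_{B_-}$ is an independent $k$-tuple whose span has small
index $d$ in its saturation. Use $\Sp(H_{B_-})$ to move it to a tuple
$(y_1,\ldots,y_k)$ in the handles of $B_-\setminus D_-$. Choose $z_1,\ldots,z_k$ in these
handles such that $\langle z_j,y_l\rangle$ equals $d$ if $j=l$ and $0$ otherwise. Let
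$a_1',\ldots,a_k'$ be the $a$-vectors of $D_-$. The product of the $e(a_j',z_j)$ sends
each $y_l$ to $y_l+da_l'$. Lift the composite of these moves to an element
$\nu_i^-\in\Mod_{B_-}$. We make all choices depend only on $p_{B_-}(X_i)$. Define
$\nu_i^+\in\Mod_{B_+}$ in the same way.

The projections of $\nu_i^+\nu_i^-X_i$ to $H_{D_-}$ and to $H_{D_+}$ are small,
independent and isotropic. Since $X_i$ is isotropic, the projection to $H_{J_0}$ is
isotropic too. That projection is independent and spans a subgroup of small index in its
saturation, because its further projection $(y_1,\ldots,y_k)$ has these properties. We can
make it small by moving its saturation to a span of $a$-vectors and then putting it in
Hermite normal form. Let $\nu_i^0\in\Mod_{J_0}$ be a lift of this move, again depending
only on $X_i$.

Put $\nu_i=\nu_i^0\nu_i^+\nu_i^-$ and $Y_i=\nu_iX_i$. Then $Y_i$ is small, and its
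projections to $H_{D_-}$ and $H_{D_+}$ are independent and isotropic. All matrices used
have size polynomial in the size of $X_i$. So the three factors of $\nu_i$ are short, and
$\nu_0=\nu_r$ has length $O(\log n)$.

\smallskip
{\em Step 2: shrinking the supports.}
We have
$$\nu_0f\nu_0^{-1}=f_r\cdots f_1,\qquad f_i=\nu_ih_i\nu_{i-1}^{-1},\qquad
f_iY_{i-1}=Y_i.$$
Suppose that the interval supporting $h_i$ misses $B_-$. Then $\nu_i^-=\nu_{i-1}^-$, and
this element commutes with $h_i$. So it cancels, and
$$f_i=\nu_i^0\nu_i^+h_i(\nu_{i-1}^0\nu_{i-1}^+)^{-1}$$
is a short element of $\Mod_{R_i}$, where $R_i=J\setminus D_-$. Otherwise the interval
misses $B_+$, and the same conclusion holds with $R_i=J\setminus D_+$.

The projection of $Y_{i-1}$ to $H_{R_i}$ is small, independent and isotropic, and its image
under $f_i$ is small. By the second case of Lemma~\ref{lem:correct}, we have $f_i=w_it_i$,
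where $t_i\in\T_{R_i}$ is short and $w_i$ is a $Y_{i-1}$-tame word in $\Mod_{R_i}$.

\smallskip
{\em Step 3: compensation.}
Replace $f$ by $\nu_0f\nu_0^{-1}$ and $L$ by $\nu_0L$, so that $Y_0$ is a basis of
$L\cap H_J$. The word $w_r\cdots w_1$ is $Y_0$-tame. By Lemma~\ref{lem:compensate}, we can
make it $L$-tame by inserting elements of $\Mod_{[1,m-1]}$. Let $c$ be the product of the
inserted elements.

Let $L'$ be the small Lagrangian reached just before $w_i$. Then $L'\cap H_J$ is spanned by
$Y_{i-1}$, so it projects injectively to both $H_{D_-}$ and $H_{D_+}$. Hence
$L'\cap H_{R_i}=0$, and $t_i$ is $L'$-tame by Proposition~\ref{prop:transverse}. We may
therefore insert each $t_i$ just before $w_i$ and keep the word $L$-tame. Since
$\Mod_{[1,m-1]}$ commutes with $\Mod_J$, this shows that $cf$ is $L$-tame.

Finally, $c\in\Mod_{[1,m-1]}$ is short, $cL=cfL$ is small, and $L\cap H_{[1,m-1]}=0$. The
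first case of Lemma~\ref{lem:correct} and Proposition~\ref{prop:transverse} show that $c$
is $L$-tame. Hence $f=c^{-1}(cf)$ is $L$-tame.
\end{proof}

\begin{proposition}
\label{prop:tame}
Every short $f\in\T_g$ is $L_0$-tame.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:generic} on the whole surface, with $V=L_0$. We obtain
$ufu^{-1}=h_r\cdots h_1$, where each $L^i=h_i\cdots h_1uL_0$ is generic and
$L^r=L^0=uL_0$ is small. It suffices to show that $ufu^{-1}$ is $L^0$-tame.

Put $I=[m+1,g]$, so that $2|I|>g$. By genericity, $L^i\cap H_{[1,m]}=0$, and the torsion
subgroup of
$$H/(L^i+H_{[1,m]})=H_I/p_I(L^i)$$
has small order. The pairing identifies $H/L^i$ with the dual of $L^i$. So this order is
the greatest common divisor of the maximal minors of the matrix pairing $L^i$ with
$H_{[1,m]}$. That number is also the index of $p_{[1,m]}(L^i)$ in $H_{[1,m]}$. Thus
$p_{[1,m]}(L^i)$ is small. By Lemma~\ref{lem:normalize} there is a short $\nu_i\in\Mod_I$
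such that $\nu_iL^i$ is small. We take $\nu_0=\nu_r=1$.

Now $ufu^{-1}$ is the product of the elements $\nu_ih_i\nu_{i-1}^{-1}$, so it is enough to
show that each of them is $\nu_{i-1}L^{i-1}$-tame. Each $h_i$ lies in $\Mod_J$ or in
$\Mod_{[1,m]}$. In the first case $\nu_ih_i\nu_{i-1}^{-1}$ is a short element of $\Mod_J$.
In the second it equals $(\nu_i\nu_{i-1}^{-1})h_i$, where $h_i$ has length $O(\log n)$ and
$\nu_i\nu_{i-1}^{-1}$ is a short element of $\Mod_J$.

In both cases we are left with a short element of $\Mod_J$ that carries a small Lagrangian
$L$ to a small Lagrangian. Moreover $L\cap H_{[1,m]}=0$, because $\Mod_I$ and
$\Mod_{[1,m]}$ preserve $H_{[1,m]}$. So $L\cap H_J$ has rank $k\geq3$. By the first case of
Lemma~\ref{lem:correct} and by Proposition~\ref{prop:half}, this element is $L$-tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The image of $\LL_g$ in $\Sp(2g,\Z)$ is the group $Q$ of Lemma~\ref{lem:parabolic} for
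$A=L_0$. So an element of $\LL_g$ of length $\ell$ in $\Mod_g$ is the product of an element
of length $O(\ell)$ in $\LL_g$ and a Torelli element of length $O(\ell)$ in $\Mod_g$. This
has two consequences. First, Theorem~\ref{thm:cohen} gives
\begin{equation}
\label{eq:crude}
\Vert f\Vert_{\LL_g}\leq e^{O(\Vert f\Vert_{\Mod_g})}\qquad\text{for all }f\in\LL_g.
\end{equation}
Second, it suffices to prove the polynomial bound for $f\in\T_g$ of length at most $n$ in
$\Mod_g$.

By Proposition~\ref{prop:tame}, such an $f$ is represented by an $L_0$-tame word
$s_r\cdots s_1$. Each $s_i\cdots s_1L_0$ is small, so some $u_i\in\Mod_g$ of length
$O(\log n)$ carries it to $L_0$. Take $u_0=u_r=1$. Then $f$ is the product of the $r$
elements $u_is_iu_{i-1}^{-1}$. These lie in $\LL_g$ and have length $O(\log n)$ in
$\Mod_g$. By (\ref{eq:crude}), each has length $n^{O(1)}$ in $\LL_g$. Since $r$ is small,
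the upper bound follows. The lower bound is Proposition~\ref{prop:quadratic} below.
\end{proof}

\begin{remark}
\label{rem:genus3}
The group $\LL_3$ is at least exponentially distorted, by the method of \cite{BFP}.
Morita \cite{Morita} extended the Johnson homomorphism to a crossed homomorphism
$\Mod_3\to(\wedge^3H/H)\otimes\Q$. Project it to $\wedge^3(H/L_0)\otimes\Q\cong\Q$, on which
$\LL_3$ acts by $\pm1$. The resulting function on $\LL_3$ grows at most linearly in word
length. Let $x\in\T_3$ have Johnson image $b_1\wedge b_2\wedge b_3$, and let $\phi$ act on
each handle by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The function
grows exponentially on the elements $\phi^nx\phi^{-n}$.
\end{remark}

\section{Lower bounds for subgroups above the Torelli group}

\subsection{A quadratic lower bound}

The following is a divergence argument of the kind used for normal subgroups in
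\cite{Tran}.

\begin{proposition}
\label{prop:quadratic}
Let $g\geq3$. Every finitely generated subgroup $K<\Mod_g$ of infinite index that contains
$\T_g$ is at least quadratically distorted.
\end{proposition}

\begin{proof}
Choose a pseudo-Anosov element $\phi\in\T_g$. By Behrstock's theorem \cite{Behrstock}, the
group $\langle\phi\rangle$ is a quasigeodesic in $\Mod_g$ with the contraction property.
That is, there are a coarsely Lipschitz coarse retraction
$\pi:\Mod_g\to\langle\phi\rangle$ and a constant $c>0$ such that the ball of radius
$c\,d(x,\langle\phi\rangle)$ about any $x$ has image of uniformly bounded diameter.

Since $K$ has infinite index, for each $n$ there is a $u$ of length $n$ that is shortest in
its coset $Ku$. Put $f=u\phi^{Cn}u^{-1}\in K$, where $C$ is a large fixed integer. Then $f$
has length $O(n)$ in $\Mod_g$. A word for $f$ in the generators of $K$ gives a path with
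bounded steps in $u^{-1}K$ from $u^{-1}$ to $\phi^{Cn}u^{-1}$. For $h\in K$ we have
$h^{-1}u\phi^j\in Ku$, so $d(u^{-1}h,\phi^j)\geq n$. Thus the path stays at distance at
least $n$ from $\langle\phi\rangle$. It follows that, for some $c'>0$, any $c'n$ consecutive
steps move its projection a bounded amount. If $C$ is large, its endpoints project to
points at least $n$ apart. So the number of steps is at least a constant times $n^2$.
\end{proof}

\subsection{An exponential lower bound}

When $K$ fixes a class, we use traces on the homology of an infinite cyclic cover in place
of the Johnson homomorphism. The formula below for separating twists, and the use of their
traces, go back to Suzuki \cite{Suzuki} and to Church and Pixton \cite{CP}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By duality, $K$ fixes a surjection $x:H\to\Z$. Let $\widetilde\Sigma$ be the associated
infinite cyclic cover, with deck transformation $t$. Let $M$ be the quotient of
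$\HH_1(\widetilde\Sigma;\Q)$ by its $\Q[t^{\pm1}]$-torsion. It is a free
$\Q[t^{\pm1}]$-module of finite rank. Each $f\in K$ has a lift $\tilde f$ commuting with
$t$, unique up to a power of $t$. Define the {\em breadth} of a nonzero Laurent polynomial
to be its top degree minus its bottom degree. Multiplying the matrices of lifts of
generators shows that
\begin{equation}
\label{eq:breadth}
\operatorname{breadth}\big(\operatorname{tr}(\tilde f\mid M)\big)\leq C\Vert f\Vert_K
\end{equation}
whenever the trace is nonzero.

Consider a four-holed sphere in $\Sigma_g$ with boundary classes $y,-y,z,-z$, where
$p=x(y)$ and $q=x(z)$ are nonzero. It contains two curves $\delta$ and $\delta'$ that meet in
four points, each separating the first two boundary components from the last two. Both
curves separate $\Sigma_g$. Consecutive intersection points have opposite signs and are the
corners of a bigon containing one hole. So the equivariant intersection number of lifts of
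$\delta$ and $\delta'$ is, up to a signed power of $t$,
$$P=(1-t^p)(1-t^q).$$
The twists about $\delta$ and $\delta'$ lift to transvections for the equivariant
intersection form. Since $P\neq0$, the two lifted curves span a nondegenerate plane in
$M\otimes\Q(t)$. The lifted twists fix its orthogonal complement. In a suitable basis they
act on the plane by
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad s=\pm P(t)P(t^{-1}).$$

Suppose that $K$ contains the $j$th term of the lower central series of $\T_g$. For $s=4$
these two matrices freely generate a Fuchsian group, and the $j$th term of its lower central
series contains a hyperbolic element. Let $W$ be the corresponding word. Its trace is a
polynomial in $s$ that equals $2$ at $s=0$ and not at $s=4$, so this polynomial is not
constant. Let $f\in K$ be the word $W$ evaluated on the twists about $\delta$ and $\delta'$.
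Then the trace of $\tilde f$ has breadth at least $2(|p|+|q|)$.

Choose the symplectic basis so that $x(a_1)=x(a_2)=1$ and $x(b_1)=x(b_2)=0$, and take
$y=a_1$ and $z=a_2$. Let $\phi\in\Mod_g$ act on each of the first two handles by
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The element
$\phi^nf\phi^{-n}\in K$ has length $O(n)$ in $\Mod_g$. It arises from the same construction
with $y=\phi^na_1$ and $z=\phi^na_2$, for which $p=q\geq2^n$. By (\ref{eq:breadth}), its
length in $K$ is at least $2^n/C$.
\end{proof}

\end{document}
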